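\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\ip}[2]{\langle {#1},{#2} \rangle}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\bT}{{\mathbb{T}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Four balls of equal radius]{Four balls of equal radius: polynomial convexity, approximation, and stability}
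\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kallin's problem of whether a union of four pairwise disjoint closed
balls in $\C^n$ is polynomially convex.  We prove that it is when the balls
have the same radius, for every $n$ and every position of the centers.
The proof moves a quadric through the gaps between the balls and uses the
resulting monodromy to disconnect the hull.
We also show that the conclusion persists for balls of nearly equal radii, and
for nearly round convex bodies, no matter how narrow the gaps are.
The case of arbitrary radii is left open.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $K \subset \C^n$ be compact.  Its polynomial hull $\widehat{K}$ consists of
the points $z$ such that $\sabs{F(z)} \leq \sup_K \sabs{F}$ for every
holomorphic polynomial $F$, and $K$ is polynomially convex if $\widehat{K}=K$.
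On such a set, by the Oka--Weil theorem, every function holomorphic in a
neighborhood is a uniform limit of polynomials.
A compact convex set is polynomially convex, and so is a union of two disjoint
ones.  For three convex sets the shape matters.  In 1964,
Kallin~\cite{Kallin} proved that a union of three disjoint closed balls is
polynomially convex, and that a union of three disjoint congruent polydiscs
need not be.  For other triples of convex sets with a nontrivial hull, see
Kytmanov--Khudaiberganov~\cite{KK}, whose sets are ellipsoids,
Rosay~\cite{Rosay}, and Backlund--F\"allstr\"om~\cite{BF}.

The question for four balls has been open since Kallin's paper; see, for
example, Levenberg~\cite{Levenberg} and Gorai~\cite{Gorai}.
Khudaiberganov~\cite{Khud} proved polynomial convexity for any finite number of
disjoint balls with centers in $\R^n$ (see also Smirnov--Chirka~\cite{SC}),
and Gorai~\cite{Gorai} allowed the centers to lie on certain rotates
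$e^{i\theta}V$ of a Lagrangian subspace $V$.  These results restrict the
position of the centers.  With no such restriction,
Nemirovski~\cite{Nemirovski} proved the weaker property of rational convexity.

We answer the question for four balls of equal radius: the union is always
polynomially convex.  To our knowledge, this was not known even in $\C^2$.
We also find a constant $R_0>1$ such that the same holds whenever the
ratio of the largest radius to the smallest is at most $R_0$.  We do not settle
the question for arbitrary radii.  Section~\ref{section:balls} contains the
definitions and the statement of the main result.

Our approach has a parallel in the work of Lebl, Noell, and
Ravisankar~\cite{LNR} on CR singularities.  They reach points of a hull by
continuous families of discs that shrink to a point, and they observe that
continuation along such families need not be single-valued
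\cite[Example 3.14]{LNR}.  We use the dual construction, which goes back to
Oka~\cite{Oka} (see also Stolzenberg~\cite{Stolzenberg}): a continuous family
of hypersurfaces that misses $K$ and recedes to infinity also misses
$\widehat{K}$.  For us, the failure of single-valuedness is the goal.  If the
family recedes to infinity at both ends, then the logarithm of its defining
function has a monodromy, which is locally constant on $\widehat{K}$.
The \emph{sweep condition} of Definition~\ref{defn:sweep} forces this monodromy
to be nonconstant.  The hull is then disconnected, and Kallin's theorem applies
to the pieces.  See Sections~\ref{section:sweeps} and~\ref{section:results}.

As in Kallin's proof, our polynomials are quadratic.  Instead of centering
one of them at a ball, we divide the balls into two pairs and prescribe the
gradient at the midpoint of each pair.  Then we rotate one gradient relative to
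the other.  This is possible whenever the two midpoints are far enough apart,
and for equal radii one of the three pairings always qualifies.
See Section~\ref{section:pairs}.

The estimates for these quadratic polynomials can be sharp when the balls
touch, and then they leave no room to change the radii.
In Section~\ref{section:contact} we make room by adding terms of higher degree.
These terms come from approximation on one level set at a time, which is the
method of \cite[Theorem 4.12]{LNR}; for its classical form see
\cite[Theorem 1.2.16]{Stout}.  The application to unequal radii and to nearly
round bodies is in Section~\ref{section:round}.

\section{Unions of balls} \label{section:balls}

We write $\ip{z}{w}=\sum_j z_j\bar{w}_j$, and $B(a,r)$ is the \emph{closed} ball
with center $a$ and radius $r$.  The unit circle is $\bT$.  All polynomials are
holomorphic.

\begin{defn} \label{defn:round}
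Let $R \geq 1$.  A compact convex set $X \subset \C^n$ is an
\emph{$R$-round body} if:
\begin{enumerate}[(i)]
\item
$X$ contains a closed ball of radius $1$.
\item
Whenever $w$ is a unit vector and $x \in X$ minimizes $\Re\ip{\cdot}{w}$ on $X$,
we have $X \subset B(x+Rw,R)$.
\end{enumerate}
\end{defn}

A ball whose radius is in $[1,R]$ is $R$-round.  If
$B(a,1) \subset B(c,R)$, then $\snorm{a-c} \leq R-1$.  Hence an $R$-round body
that contains $B(a,1)$ is contained in $B(a,2R-1)$.

\begin{thm} \label{thm:main}
There is a constant $R_0>1$ such that, for every $n$, the following subsets of
$\C^n$ are polynomially convex:
\begin{enumerate}[(i)]
\item
Every union of four pairwise disjoint closed balls of equal radius.
\item
Every union of four pairwise disjoint closed balls whose radii satisfy
$\max_j r_j \leq R_0 \min_j r_j$.
\item
Every union of at most four pairwise disjoint $R_0$-round bodies.
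\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Corollary~\ref{cor:equal}, and part (iii) is
Corollary~\ref{cor:round}.  Part (ii) follows from (iii) after scaling the
smallest radius to $1$.
\end{proof}

\begin{remark}
The point of (ii) and (iii) is that $R_0$ does not depend on the distances
between the sets.  As these distances tend to zero, the limit need not be
polynomially convex; consider three mutually tangent balls with centers on a
complex line.  Our proof does not give a numerical value for $R_0$.
\end{remark}

We use two classical results about hulls.  The first is the Oka--Weil theorem
(see \cite{Stout}): \emph{If $K$ is compact, then every function holomorphic
near $\widehat{K}$ is a uniform limit of polynomials on $\widehat{K}$.}
The second is Kallin's theorem \cite{Kallin}: \emph{A union of at most three
pairwise disjoint closed balls in $\C^n$ is polynomially convex.}
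Together they reduce our problem to disconnecting the hull.

\begin{defn}
A compact set $K \subset \C^n$ \emph{splits} if some locally constant function
on $\widehat{K}$ is not constant on $K$.
\end{defn}

\begin{lemma} \label{lemma:reduce}
Let $K$ be a union of pairwise disjoint connected compact sets
$K_1,\ldots,K_N$.  Suppose that $K$ splits and that the union of every proper
subfamily is polynomially convex.  Then $K$ is polynomially convex.
\end{lemma}

\begin{proof}
Write $\widehat{K}$ as a union of disjoint compact sets $Y_1$ and $Y_2$, both of
which meet $K$.  Each $K \cap Y_l$ is the union of a proper subfamily.
By the Oka--Weil theorem, there are polynomials $E_\nu$ that converge uniformly
to $1$ on $Y_1$ and to $0$ on $Y_2$.  For $z \in Y_1$ and a polynomial $F$,
\begin{equation}
\sabs{F(z)} = \lim_\nu \sabs{F(z)E_\nu(z)}
\leq \lim_\nu \sup_K \sabs{FE_\nu} = \sup_{K \cap Y_1} \sabs{F} .
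\end{equation}
As $K \cap Y_1$ is polynomially convex, $Y_1 \subset K$.  In the same way,
$Y_2 \subset K$.
\end{proof}

\section{Phases, sweeps, and models} \label{section:sweeps}

A polynomial has no zeros on a union of sets if it takes each of them into an
open half-plane whose boundary contains the origin.  We keep track of the
directions of these half-planes.

\begin{defn}
Let $K_1,\ldots,K_N \subset \C^n$ be nonempty compact sets, let
$\lambda \in \bT^N$, and let $F$ be a polynomial.  We say:
\begin{enumerate}[(i)]
\item
$F$ is \emph{$\lambda$-positive} on $(K_1,\ldots,K_N)$ if
$\Re(\lambda_jF)>0$ on $K_j$ for every $j$.
\item
$F$ is \emph{nearly constant} on a set $D$ if
$\sup_D\sabs{F-c}<\sabs{c}/2$ for some $c \in \C$.
\end{enumerate}
\end{defn}

For fixed $\lambda$, the $\lambda$-positive polynomials form a convex set.
For fixed $F$, being $\lambda$-positive is an open condition on $\lambda$.
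For four sets we only need the phases
\begin{equation}
\lambda(\theta) = \bigl(1,-1,e^{-i\theta},-e^{-i\theta}\bigr),
\qquad 0 \leq \theta \leq \pi .
\end{equation}
Thus the imaginary axis is to separate $F(K_1)$ from $F(K_2)$, and the same line
rotated by $\theta$ is to separate $F(K_3)$ from $F(K_4)$.

\begin{defn} \label{defn:sweep}
Let $K_1,\ldots,K_4$ be nonempty compact sets with union $K$.  They satisfy the
\emph{sweep condition} if there is an interval $[\alpha,\beta] \subset (0,\pi)$
of length at least $2\pi/3$ such that, for every $\theta \in [\alpha,\beta]$,
some polynomial $F_\theta$ is $\lambda(\theta)$-positive on $(K_1,\ldots,K_4)$,
and $F_\alpha$ and $F_\beta$ are nearly constant on $\widehat{K}$.
\end{defn}

No continuity in $\theta$ is required.  The polynomials we construct for balls
are of the following kind.

\begin{defn} \label{defn:model}
A homogeneous quadratic polynomial $Q$ is \emph{admissible} if, in some unitary
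coordinates, $Q=\kappa(z_1^2+\cdots+z_m^2)$ with $0 \leq \kappa \leq 1$ and
$m \in \{1,2\}$.  In particular, $\sabs{Q(z)} \leq \snorm{z}^2$.

Let $a_1,\ldots,a_N \in \C^n$ and $\lambda \in \bT^N$.
A \emph{$\lambda$-model} for these points is a polynomial $F$ of degree at most
two, with admissible quadratic part, such that
\begin{equation} \label{eq:model}
\Re\bigl(\lambda_jF(z)\bigr) \geq 1-\snorm{z-a_j}^2
\qquad \text{for all $z \in \C^n$ and all $j$.}
\end{equation}
\end{defn}

A $\lambda$-model is $\lambda$-positive on the balls $B(a_j,r)$ for every $r<1$.

\begin{example} \label{example:tetra}
The points
\begin{equation}
a_1=(1+i,1), \quad a_2=(-1-i,1), \quad a_3=(1-i,-1), \quad a_4=(-1+i,-1)
\end{equation}
are the vertices of a regular tetrahedron in $\C^2$ with edge length $2\sqrt{2}$.
Let $F(z)=2z_1(1-iz_2)$.  Then
$F(\zeta_1,\pm1+\zeta_2)=2(1 \mp i)\zeta_1-2i\zeta_1\zeta_2$, and therefore
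\begin{equation}
(-1)^{j-1}\Re F(z) \geq 2-\snorm{z-a_j}^2, \qquad j=1,\ldots,4 .
\end{equation}
So $F$ is $\lambda(0)$-positive on the balls $B(a_j,r)$ as long as they are
disjoint.  When $r=\sqrt{2}$, the hypersurface $\Re F=0$ touches each ball
along a whole circle.  Contact sets of this kind are the subject of
Section~\ref{section:contact}.
\end{example}

\section{Results on splitting and approximation} \label{section:results}

We begin with a standard form of Oka's principle \cite{Oka,Stolzenberg} and
include its short proof.

\begin{lemma} \label{lemma:oka}
Let $K \subset \C^n$ be compact and nonempty.  Let $F_t$, $t \in [\alpha,\beta]$,
be polynomials of bounded degree whose coefficients are continuous in $t$.
If no $F_t$ has a zero on $K$, and some $F_t$ has no zero on $\widehat{K}$,
then no $F_t$ has a zero on $\widehat{K}$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\sabs{F_t} \geq \delta$ on $K$ for all $t$.
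The set $I$ of those $t$ for which $F_t$ has no zero on $\widehat{K}$ is
nonempty and relatively open.  If $t \in I$, then $1/F_t$ is a uniform limit of
polynomials on $\widehat{K}$, so its modulus there is at most $1/\delta$.
Hence $\sabs{F_t} \geq \delta$ on $\widehat{K}$ for $t \in I$, and $I$ is closed.
\end{proof}

\begin{cor} \label{cor:real}
Let $K$ be compact and $F$ a polynomial.  If $\Re F$ has no zero on $K$ and
takes both signs there, then $K$ splits.
\end{cor}

\begin{proof}
The polynomials $F+it$, $t \in \R$, have no zeros on $K$, and for large $t$ they
have none on $\widehat{K}$.  By Lemma~\ref{lemma:oka}, $\Re F$ has no zero on
$\widehat{K}$.  Its sign is the required function.
\end{proof}

In a sweep, no single polynomial need separate the sets in this way.  The
family as a whole does.

\begin{thm} \label{thm:sweep}
If $K_1,\ldots,K_4$ satisfy the sweep condition, then their union $K$ splits.
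\end{thm}

\begin{proof}
Each $F_\theta$ is $\lambda(\theta')$-positive for all $\theta'$ near $\theta$.
Combine finitely many of these polynomials by a partition of unity on
$[\alpha,\beta]$, giving $F_\alpha$ the weight $1$ at $\alpha$ and $F_\beta$ the
weight $1$ at $\beta$.  By convexity, we may thus assume that the $F_\theta$ have
bounded degree and depend continuously on $\theta$.  They have no zeros on $K$,
and $F_\alpha$ has none on $\widehat{K}$.  By Lemma~\ref{lemma:oka}, none of them
has a zero on $\widehat{K}$.

If $\sabs{F-c}<\sabs{c}/2$, then the principal argument of $F/c$ lies in
$(-\pi/6,\pi/6)$.  So $F_\alpha$ has a continuous argument $A_\alpha$ on
$\widehat{K}$, any two values of which differ by less than $\pi/3$.  Let $A'$ be
such an argument of $F_\beta$.  By homotopy lifting, $A_\alpha$ extends to a
continuous argument $A_\theta(z)$ of $F_\theta(z)$ on
$[\alpha,\beta] \times \widehat{K}$.  The function $A_\beta-A'$ is continuous with
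values in $2\pi\mathbb{Z}$, so it is locally constant on $\widehat{K}$.
Suppose for a contradiction that it is constant on $K$.  Then any two values of
$A_\beta$ on $K$ also differ by less than $\pi/3$.

Fix $z_j \in K_j$.  The principal argument $\epsilon_j(\theta)$ of
$\lambda_j(\theta)F_\theta(z_j)$ is continuous and lies in $(-\pi/2,\pi/2)$.  Put
\begin{equation}
\varphi_j(\theta)=A_\theta(z_j)-\epsilon_j(\theta),
\qquad \text{so that} \qquad
e^{-i\varphi_j(\theta)}=\lambda_j(\theta).
\end{equation}
By continuity, $\varphi_1$, $\varphi_2$, $\varphi_3-\theta$, and $\varphi_4-\theta$
are constant.  The differences $\varphi_2-\varphi_1$ and $\varphi_4-\varphi_3$ are
odd multiples of $\pi$.  At $\theta=\alpha$ and at $\theta=\beta$ we have
\begin{equation} \label{eq:spread}
\sabs{\varphi_j-\varphi_k}<\pi+\pi/3 \qquad \text{for all $j,k$.}
\end{equation}
Hence $\sabs{\varphi_2-\varphi_1}=\sabs{\varphi_4-\varphi_3}=\pi$.
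Let $d=(\varphi_3+\varphi_4-\varphi_1-\varphi_2)/2$.  Both $d+\pi$ and $d-\pi$ occur
among the differences $\varphi_k-\varphi_j$ with $j \leq 2<k$.  So
\eqref{eq:spread} gives $\sabs{d(\alpha)}<\pi/3$ and $\sabs{d(\beta)}<\pi/3$.
But $d(\beta)-d(\alpha)=\beta-\alpha \geq 2\pi/3$, a contradiction.
\end{proof}

The next lemma is not needed for equal radii.  It is a known principle, and we
follow the argument of \cite[Theorem 4.12]{LNR}, with a polynomial in place of the
real coordinate.  We use Mergelyan's theorem \cite{Mergelyan} in the form due to
Lavrentiev: \emph{If a compact set $L \subset \C$ has empty interior and connected
complement, then the polynomials are dense in $C(L)$.}

\begin{lemma} \label{lemma:slices}
Let $X \subset \C^n$ be compact, and let $f$ be a polynomial such that $f(X)$ lies
in finitely many real lines through the origin.  If the polynomials are dense in
$C\bigl(X \cap f^{-1}(c)\bigr)$ for every $c \in f(X)$, then they are dense in $C(X)$.
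\end{lemma}

\begin{proof}
Let $\psi \in C(X)$ and $\epsilon>0$.  For $c \in f(X)$, choose a polynomial $P_c$
with $\sabs{P_c-\psi}<\epsilon$ on $X \cap f^{-1}(c)$.  By compactness, the
inequality holds on $X \cap f^{-1}(U_c)$ for some open neighborhood $U_c$ of $c$.
Take a finite partition of unity $\{\chi_c\}$ on $f(X)$ subordinate to these
neighborhoods.  Then $\sum_c(\chi_c \circ f)P_c$ is within $\epsilon$ of $\psi$ on
$X$.  The set $f(X)$ has empty interior and connected complement, so each $\chi_c$
is a uniform limit of polynomials on it.
\end{proof}

\section{Two pairs of balls} \label{section:pairs}

In this section we construct sweeps for two pairs of tangent open balls.  The two
pairs may have different radii.  The only hypothesis is metric and does not
involve the complex structure.

\begin{thm} \label{thm:pairs}
Let $p,q,u,v \in \C^n$ with $u,v \neq 0$, and suppose that
\begin{equation} \label{eq:bimedian}
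\snorm{u+v} \leq \snorm{q-p}
\qquad \text{and} \qquad
\snorm{u-v} \leq \snorm{q-p} .
\end{equation}
Put
\begin{equation} \label{eq:centers}
(a_1,a_2,a_3,a_4)=(p+u,\,p-u,\,q+v,\,q-v),
\qquad r_1=r_2=\snorm{u}, \quad r_3=r_4=\snorm{v}.
\end{equation}
If each $K_j$ is a nonempty compact subset of $\{z : \snorm{z-a_j}<r_j\}$, then
$K_1 \cup \cdots \cup K_4$ splits.
\end{thm}

We first need to prescribe the derivative of a quadratic form at one point.

\begin{lemma} \label{lemma:quadratic}
If $\xi \neq 0$ and $\snorm{\eta} \leq \snorm{\xi}$, then there is an admissible $Q$
such that
\begin{equation} \label{eq:polar}
Q(\xi+\zeta)=\ip{\xi}{\eta}+2\ip{\zeta}{\eta}+Q(\zeta)
\qquad \text{for all } \zeta \in \C^n .
\end{equation}
\end{lemma}

\begin{proof}
It suffices that the symmetric bilinear form $b$ of $Q$ satisfy
$b(\xi,\zeta)=\ip{\zeta}{\eta}$.  This condition is unchanged if we divide $\xi$
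and $\eta$ by $\snorm{\xi}$.  So we may choose unitary coordinates in which
$\xi=(1,0,\ldots,0)$ and $\eta=(\bar{c},s,0,\ldots,0)$, with $s \geq 0$ and
$\sabs{c}^2+s^2 \leq 1$.  If $s=0$ or $n=1$, take $Q=c\zeta_1^2$.  Otherwise take
\begin{equation}
Q(\zeta)=c\zeta_1^2+2s\zeta_1\zeta_2-\bar{c}\zeta_2^2 .
\end{equation}
Its matrix is $\kappa=(\sabs{c}^2+s^2)^{1/2}$ times a symmetric unitary
$2 \times 2$ matrix.  By Takagi's factorization, such a matrix is $U^TU$ with $U$
unitary.  Hence $Q$ is admissible.
\end{proof}

\begin{lemma} \label{lemma:family}
Assume \eqref{eq:bimedian} and \eqref{eq:centers}, with $u,v \neq 0$ and
$\Im\ip{v}{u} \geq 0$.  Let $D \subset \C^n$ be bounded.  Consider polynomials
$F_\theta$ of degree at most two, with admissible quadratic part, such that
\begin{equation} \label{eq:star}
\Re\bigl(\lambda_j(\theta)F_\theta(z)\bigr) \geq r_j^2-\snorm{z-a_j}^2
\qquad \text{for all $z \in \C^n$ and $j=1,\ldots,4$.}
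\end{equation}
Then one of the following holds:
\begin{enumerate}[(a)]
\item
Such an $F_\theta$ exists for $\theta=0$ or for $\theta=\pi$.
\item
Such $F_\theta$ exist for all $\theta$ in an interval
$[\alpha,\beta] \subset (0,\pi)$ of length at least $2\pi/3$, with $F_\alpha$ and
$F_\beta$ nearly constant on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=q-p$, which is nonzero by \eqref{eq:bimedian}, and
$\eta_\theta=e^{-i\theta}v-u$.  For $0 \leq \theta \leq \pi$,
\begin{equation}
\begin{split}
\snorm{\eta_\theta}^2
&=\snorm{u}^2+\snorm{v}^2-2\cos\theta\,\Re\ip{v}{u}-2\sin\theta\,\Im\ip{v}{u} \\
&\leq \snorm{u}^2+\snorm{v}^2+2\sabs{\Re\ip{v}{u}}
=\max_{\pm}\snorm{u \pm v}^2 \leq \snorm{\xi}^2 .
\end{split}
\end{equation}
Let $Q_\theta$ be given by Lemma~\ref{lemma:quadratic} for $\xi$ and $\eta_\theta$,
and define $f_\theta$ by
\begin{equation} \label{eq:atp}
f_\theta(p+\zeta)=2\ip{\zeta}{u}+Q_\theta(\zeta) .
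\end{equation}
By \eqref{eq:polar}, the expansion at $q$ is
\begin{equation} \label{eq:atq}
e^{-i\theta}f_\theta(q+\zeta)
=\bigl(e^{-i\theta}\ip{\xi}{u}+\ip{\xi}{v}\bigr)
+2\ip{\zeta}{v}+e^{-i\theta}Q_\theta(\zeta) .
\end{equation}
Let $g(\theta)=\Re\bigl(e^{-i\theta}\ip{\xi}{u}+\ip{\xi}{v}\bigr)$.
Suppose that $\tau \in \R$ satisfies
\begin{equation} \label{eq:tau}
\tau\sin\theta=g(\theta),
\end{equation}
and put $F_\theta=f_\theta-i\tau$.  As $\Re(e^{-i\theta}i\tau)=\tau\sin\theta$ and
$\sabs{Q_\theta(\zeta)} \leq \snorm{\zeta}^2$, we get from \eqref{eq:atp} and
\eqref{eq:atq} that
\begin{align}
\pm\Re F_\theta(p+\zeta)
&\geq \pm2\Re\ip{\zeta}{u}-\snorm{\zeta}^2=\snorm{u}^2-\snorm{\zeta \mp u}^2, \\
\pm\Re\bigl(e^{-i\theta}F_\theta(q+\zeta)\bigr)
&\geq \pm2\Re\ip{\zeta}{v}-\snorm{\zeta}^2=\snorm{v}^2-\snorm{\zeta \mp v}^2 .
\end{align}
These are the four inequalities \eqref{eq:star}.

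If $g(0)=0$ or $g(\pi)=0$, then $\tau=0$ solves \eqref{eq:tau} at that endpoint,
and (a) holds.  Otherwise take $\tau=g(\theta)/\sin\theta$ for $0<\theta<\pi$.
Then $\sabs{\tau} \to \infty$ at both endpoints, while the $f_\theta$ are uniformly
bounded on $D$ by \eqref{eq:atp}.  So (b) holds for $\alpha$ near $0$ and $\beta$
near $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Replacing $v$ by $-v$ only exchanges the indices $3$ and $4$, so we may assume
$\Im\ip{v}{u} \geq 0$.  Apply Lemma~\ref{lemma:family} with $D$ the hull of the
union.  By \eqref{eq:star}, each $F_\theta$ is $\lambda(\theta)$-positive on
$(K_1,\ldots,K_4)$.  In case (a), the phases are $\pm1$ and both occur, so
Corollary~\ref{cor:real} applies.  In case (b), Theorem~\ref{thm:sweep} applies.
\end{proof}

Any four points can be labeled so that \eqref{eq:bimedian} holds.

\begin{lemma} \label{lemma:label}
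Four distinct points of $\C^n$ can be labeled $a_1,\ldots,a_4$ so that the vectors
$p,q,u,v$ determined by \eqref{eq:centers} satisfy \eqref{eq:bimedian} and
$\Im\ip{v}{u} \geq 0$.
\end{lemma}

\begin{proof}
Choose a labeling that maximizes the length of $2(p-q)=a_1+a_2-a_3-a_4$.
The vectors
\begin{equation}
2(u+v)=a_1+a_3-a_2-a_4
\qquad \text{and} \qquad
2(u-v)=a_1+a_4-a_2-a_3
\end{equation}
are the same expression for two other labelings, so \eqref{eq:bimedian} holds.
Exchange $a_3$ and $a_4$ if $\Im\ip{v}{u}<0$.
\end{proof}

\begin{cor} \label{cor:equal}
A union of four pairwise disjoint closed balls of equal radius in $\C^n$ is
polynomially convex.
\end{cor}

\begin{proof}
Let $r$ be the radius, and label the centers as in Lemma~\ref{lemma:label}.
Disjointness gives $\snorm{u}>r$ and $\snorm{v}>r$.  So Theorem~\ref{thm:pairs}
applies to $K_j=B(a_j,r)$, and the union splits.  Now use Lemma~\ref{lemma:reduce}
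and Kallin's theorem.
\end{proof}

\section{Perturbation of a model along its contact set} \label{section:contact}

In this section we show that a model for unit balls, which may touch, yields
positive polynomials for all nearby configurations of disjoint round bodies.
The number of balls is arbitrary.

\begin{thm} \label{thm:stable}
Let $F$ be a $\lambda$-model for $a_1,\ldots,a_N \in \C^n$.  For $\nu \in \N$, let
$X_1^\nu,\ldots,X_N^\nu$ be pairwise disjoint $R_\nu$-round bodies with
$B(a_j^\nu,1) \subset X_j^\nu$, and let $\lambda^\nu \in \bT^N$.  Suppose that
$R_\nu \to 1$, $a_j^\nu \to a_j$, $\lambda^\nu \to \lambda$, and that
$\lambda_j^\nu=-\lambda_k^\nu$ whenever $\lambda_j=-\lambda_k$.
Let $D$ be bounded and $\delta>0$.  Then for all large $\nu$ there is a polynomial
$F^\nu$ that is $\lambda^\nu$-positive on $(X_1^\nu,\ldots,X_N^\nu)$ and satisfies
$\sup_D\sabs{F^\nu-F}<\delta$.
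\end{thm}

We fix some notation for the proof.  The balls $B_j=B(a_j,1)$ have disjoint
interiors, so a point lies in at most two of them.  Let $Q$ be the quadratic part
of $F$, and put
\begin{equation}
H_j(z)=\Re\bigl(\lambda_jF(z)\bigr)+\snorm{z-a_j}^2-1 .
\end{equation}
By \eqref{eq:model}, $H_j \geq 0$ on $\C^n$ and $\Re(\lambda_jF) \geq 0$ on $B_j$.
Define the \emph{contact sets}
\begin{equation}
\Gamma_j=\bigl\{z \in B_j : \Re\bigl(\lambda_jF(z)\bigr)=0\bigr\}
=\{z \in \partial B_j : H_j(z)=0\},
\qquad \Gamma=\bigcup_j\Gamma_j .
\end{equation}
Let $\Sigma$ be the set of points that lie in two of the $\Gamma_j$.  These are
points of tangency, so $\Sigma$ is finite.
Suppose $p \in \Gamma_j \cap \Gamma_k$ with $j<k$, and let $e=a_j-p=p-a_k$.
Both $H_j$ and $H_k$ attain their minimum at $p$, so their differentials vanish
there.  Hence the linear parts of $\lambda_jF(p+\zeta)$ and $\lambda_kF(p+\zeta)$
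are $2\ip{\zeta}{e}$ and $-2\ip{\zeta}{e}$.  It follows that
\begin{equation} \label{eq:neck}
\lambda_k=-\lambda_j
\qquad \text{and} \qquad
\lambda_jF(p+\zeta)=it_p+2\ip{\zeta}{e}+\lambda_jQ(\zeta)
\end{equation}
for some $t_p \in \R$.  Also,
$H_l(p+\zeta)=\Re\bigl(\lambda_lQ(\zeta)\bigr)+\snorm{\zeta}^2$ for $l=j,k$, so
\begin{equation} \label{eq:oncontact}
-\Re\bigl(\lambda_lQ(z-p)\bigr)=\snorm{z-p}^2
\qquad \text{for } z \in \Gamma_l, \quad l=j,k .
\end{equation}

\begin{lemma} \label{lemma:dense}
The polynomials are dense in $C(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\kappa$ and $m$ be as in Definition~\ref{defn:model}.  If $\kappa<1$, then
each $H_j$ is strictly convex, and $\Gamma$ is finite.  So assume $\kappa=1$.
After a unitary change of coordinates and a translation, we can write
$z=(z',z'') \in \C^m \times \C^{n-m}$ and
\begin{equation}
F(z)=z_1^2+\cdots+z_m^2+\ell(z''), \qquad \ell \text{ affine}.
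\end{equation}
Fix $j$ with $\Gamma_j \neq \emptyset$, and choose $\mu$ with $\mu^2=\lambda_j$.
Write $\mu z'=x+iy$ and $\mu a_j'=b+ic$ with $x,y,b,c \in \R^m$.  Then $H_j$ is the
sum of a strictly convex function of $z''$ and of
\begin{equation}
\snorm{x}^2-\snorm{y}^2+\snorm{x-b}^2+\snorm{y-c}^2 .
\end{equation}
As $H_j$ is bounded below, $c=0$.  The minimum of $H_j$ is attained exactly where
$x=b/2$ and $z''$ equals a certain point $w_j$.  Intersecting with
$\partial B_j$, we find $s_j \geq 0$ such that
\begin{equation}
\Gamma_j=\bigl\{\bigl(\bar{\mu}(b/2+iy),w_j\bigr) : y \in \R^m,\ \snorm{y}=s_j\bigr\} .
\end{equation}
On this set, $\lambda_jF$ is a constant plus $i\,b \cdot y$.  As $m \leq 2$, the
level sets of $F$ in $\Gamma_j$ are finite unless $b=0$ and $s_j>0$.  In that case
we call $j$ \emph{exceptional}.  For an exceptional $j$ we have $a_j'=0$, so the
point $(0,w_j)$ is at distance $(1-s_j^2)^{1/2}$ from $a_j$ and lies in the interior
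of $B_j$.  Hence distinct exceptional indices have distinct $w_j$.

Some linear function of $z''$ is injective on the finite set $\{w_j\}$.  It takes
finitely many values on $\Gamma$.  By Lemma~\ref{lemma:slices}, it suffices to treat
the union $X$ of those $\Gamma_j$ that have a given $w_j$.  At most one of these
indices is exceptional.  The set $F(X)$ lies in the lines
$\{\zeta \in \C : \Re(\lambda_j\zeta)=0\}$.  By Lemma~\ref{lemma:slices} again, it
suffices to treat one level set of $F$ in $X$.

Such a level set is the union of a finite set and at most one exceptional
$\Gamma_j$.  The polynomials are dense in $C(\Gamma_j)$ by the Weierstrass theorem,
because on $\Gamma_j$ the components of $y$ are affine holomorphic functions.
Finally, density on a compact set $Y$ implies density on $Y \cup \{a\}$ for any
point $a$.  Indeed, suppose a measure $\sigma$ on $Y \cup \{a\}$ annihilates the
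polynomials.  For each affine holomorphic $h$ with $h(a)=0$, the measure $h\sigma$
is carried by $Y$ and annihilates the polynomials, so it is zero.  Thus $\sigma$ is
carried by $\{a\}$, and so $\sigma=0$.
\end{proof}

\begin{lemma} \label{lemma:correction}
There is a polynomial $G$ such that:
\begin{enumerate}[(i)]
\item
$G(p+\zeta)=-Q(\zeta)+O(\snorm{\zeta}^3)$ for every $p \in \Sigma$.
\item
$\Re(\lambda_jG)>0$ on $\Gamma_j \setminus \Sigma$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Sigma$ is empty, use Lemma~\ref{lemma:dense} to approximate the function that
equals $\bar{\lambda}_j$ on $\Gamma_j$.  Otherwise, choose by interpolation a
polynomial $G_0$ satisfying (i).  By \eqref{eq:oncontact}, there is an open
neighborhood $U$ of $\Sigma$ such that, for every $j$,
\begin{equation}
\Re\bigl(\lambda_jG_0(z)\bigr) \geq \tfrac{1}{2}\dist(z,\Sigma)^2
\qquad \text{for } z \in \Gamma_j \cap U .
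\end{equation}
Let $h=(h_1,\ldots,h_L)$ be a polynomial map whose zero set is $\Sigma$ and which
vanishes to order at least three at each point of $\Sigma$.  Choose $C>0$ so large
that $\Re(\lambda_jG_0)+C\snorm{h}^2 \geq 1$ on each $\Gamma_j \setminus U$.

The map $\psi$ that equals $\bar{\lambda}_j\bar{h}$ on $\Gamma_j$ is well-defined
and continuous on $\Gamma$, because $h$ vanishes where two contact sets meet.
Given $\epsilon>0$, Lemma~\ref{lemma:dense} provides a polynomial map $P$ with
$\snorm{P-\psi}<\epsilon$ on $\Gamma$.  Then $G=G_0+C\sum_lP_lh_l$ satisfies (i),
and
\begin{equation}
\Re(\lambda_jG) \geq \Re(\lambda_jG_0)+C\snorm{h}^2-C\epsilon\snorm{h}
\qquad \text{on } \Gamma_j .
\end{equation}
On $\Gamma$, the function $\snorm{h}$ is at most a constant times
$\dist(z,\Sigma)^2$.  So for small $\epsilon$ the right side is positive both on
$(\Gamma_j \cap U) \setminus \Sigma$ and on $\Gamma_j \setminus U$.
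\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
{\bf First step}: We remove all contact outside $\Sigma$.
Put $\widetilde{F}=F+sG$, where $0<s<1$.  For $p \in \Sigma$, with $j$, $k$, and
$e$ as in \eqref{eq:neck}, write
\begin{equation}
\lambda_j\widetilde{F}(p+\zeta)=it_p+2\ip{\zeta}{e}+S_p(\zeta) .
\end{equation}
Here $S_p(\zeta)=(1-s)\lambda_jQ(\zeta)+s\,O(\snorm{\zeta}^3)$.  So there is an
$r>0$, independent of $s$ and $p$, such that
\begin{equation} \label{eq:room}
\sabs{S_p(\zeta)} \leq (1-s/2)\snorm{\zeta}^2
\qquad \text{for } \snorm{\zeta} \leq r .
\end{equation}
Take $r$ so small that each $B(p,r)$ meets only the two balls $B_l$ that contain $p$.
Let $B_l'$ be the compact set obtained from $B_l$ by removing the open balls of
radius $r$ about the points of $\Sigma$.  On $B_l'$ we have
$\Re(\lambda_lF) \geq 0$, and $\Re(\lambda_lG)>0$ wherever equality holds.
By compactness, we can fix $s$ so small that
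\begin{equation} \label{eq:away}
\Re(\lambda_l\widetilde{F})>0 \quad \text{on } B_l' \text{ for every } l,
\qquad \text{and} \qquad
\sup_D\sabs{\widetilde{F}-F}<\delta/2 .
\end{equation}

{\bf Second step}: We locate the narrow gaps.  Let $p$, $j$, $k$, and $e$ be as
above.  Choose $x \in X_j^\nu$ and $y \in X_k^\nu$ at minimal distance $d>0$, and put
\begin{equation}
w=(x-y)/d, \qquad p^\nu=(x+y)/2, \qquad e^\nu=(R_\nu+d/2)w .
\end{equation}
By convexity, $x$ minimizes $\Re\ip{\cdot}{w}$ on $X_j^\nu$, and $y$ minimizes
$\Re\ip{\cdot}{-w}$ on $X_k^\nu$.  Definition~\ref{defn:round} gives
\begin{equation}
X_j^\nu \subset B(p^\nu+e^\nu,R_\nu)
\qquad \text{and} \qquad
X_k^\nu \subset B(p^\nu-e^\nu,R_\nu) .
\end{equation}
The centers of these balls are within $R_\nu-1$ of $a_j^\nu$ and $a_k^\nu$.
Hence $p^\nu \to p$ and $e^\nu \to e$.  Since $R_\nu<\snorm{e^\nu}$,
\begin{equation} \label{eq:sides}
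\begin{aligned}
2\Re\ip{\zeta}{e^\nu} &> \snorm{\zeta}^2 && \text{if } p^\nu+\zeta \in X_j^\nu, \\
-2\Re\ip{\zeta}{e^\nu} &> \snorm{\zeta}^2 && \text{if } p^\nu+\zeta \in X_k^\nu .
\end{aligned}
\end{equation}

{\bf Third step}: We fit $\widetilde{F}$ into these gaps.  Fix a finite-dimensional
space of polynomials on which evaluation of the $1$-jets at the points of $\Sigma$ is
an isomorphism.  For large $\nu$, evaluation at the points $p^\nu$ is also an
isomorphism, with uniformly bounded inverse.  By adding elements of this space to
$\widetilde{F}$, we obtain polynomials $F^\nu$ of bounded degree that converge to
$\widetilde{F}$ and satisfy
\begin{equation}
\lambda_j^\nu F^\nu(p^\nu+\zeta)=it_p+2\ip{\zeta}{e^\nu}+S_p^\nu(\zeta)
\end{equation}
for each $p \in \Sigma$, where $S_p^\nu$ has no constant or linear terms.
(If $\Sigma$ is empty, take $F^\nu=\widetilde{F}$.)  The coefficients of $S_p^\nu$
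converge to those of $S_p$.  By \eqref{eq:room}, for large $\nu$ we have
$\sabs{S_p^\nu(\zeta)} \leq \snorm{\zeta}^2$ when $\snorm{\zeta} \leq r$.
By \eqref{eq:neck} and the hypothesis, $\lambda_k^\nu=-\lambda_j^\nu$.
So \eqref{eq:sides} gives
\begin{equation} \label{eq:near}
\Re(\lambda_l^\nu F^\nu)>0
\qquad \text{on } X_l^\nu \cap B(p^\nu,r), \quad l=j,k .
\end{equation}

Suppose that $F^\nu$ fails to be $\lambda^\nu$-positive for infinitely many $\nu$.
Recall that $X_l^\nu \subset B(a_l^\nu,2R_\nu-1)$.  Along a subsequence, there are an
index $l$ and points $z^\nu \in X_l^\nu$, converging to some $z \in B_l$, with
$\Re\bigl(\lambda_l^\nu F^\nu(z^\nu)\bigr) \leq 0$.  By \eqref{eq:away},
$\snorm{z-p}<r$ for some $p \in \Sigma$.  Then $l$ is one of the two indices that
belong to $p$, and $z^\nu \in B(p^\nu,r)$ for large $\nu$.  This contradicts
\eqref{eq:near}.  The estimate on $D$ follows from \eqref{eq:away} and the
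convergence of $F^\nu$ to $\widetilde{F}$.
\end{proof}

\section{Nearly round bodies} \label{section:round}

In this section we combine the models of Section~\ref{section:pairs} with
Theorem~\ref{thm:stable}.  Kallin's theorem is a statement about balls, so we have
to treat three bodies as well as four.

\begin{thm} \label{thm:round}
There is an $R_0>1$ such that, for every $n$, every union of two, three, or four
pairwise disjoint $R_0$-round bodies in $\C^n$ splits.
\end{thm}

\begin{proof}
Suppose not.  Then there are numbers $R_\nu \to 1$, with $R_\nu \leq 3/2$, and unions
$K^\nu$ of two, three, or four pairwise disjoint $R_\nu$-round bodies $X_j^\nu$ that
do not split.

We first bound the dimension.  Any two of the bodies in $K^\nu$ are strictly
separated by a function $\Re\ip{\cdot}{w}$.  Let $\Pi$ be the orthogonal projection
onto the complex span of these vectors $w$, of which there are at most six.  The
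sets $\Pi(X_j^\nu)$ are pairwise disjoint, and they are $R_\nu$-round in that span.
As $\Pi$ takes the hull of $K^\nu$ into the hull of $\Pi(K^\nu)$, the set
$\Pi(K^\nu)$ does not split either.  After passing to a subsequence, we may
therefore assume that the dimension $n$ and the number $N$ of bodies are fixed.

Choose $a_j^\nu$ with $B(a_j^\nu,1) \subset X_j^\nu \subset B(a_j^\nu,2)$.
By Corollary~\ref{cor:real}, applied to affine functions, the orthogonal projection
of $K^\nu$ onto every real line is connected.  So $N \neq 2$, and the diameter of
$K^\nu$ is at most $16$.  After translations, all the $K^\nu$ and their hulls lie in
$D=B(0,16)$.  Passing to a further subsequence, we have $a_j^\nu \to a_j$, where
$\snorm{a_j-a_k} \geq 2$ for $j \neq k$.

Suppose $N=3$.  Put $u=(a_1-a_2)/2$, $v=(a_1-a_3)/2$, $p=a_1-u$, and $q=a_1-v$.
Let $Q$ be given by Lemma~\ref{lemma:quadratic} for $\xi=q-p=u-v$ and $\eta=-\xi$.
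Define $F$ by the first of the following formulas.  The second then holds, for some
$t \in \R$, by \eqref{eq:polar}:
\begin{equation}
\begin{aligned}
F(p+\zeta)&=1-\snorm{u}^2+2\ip{\zeta}{u}+Q(\zeta), \\
F(q+\zeta)&=1-\snorm{v}^2+it+2\ip{\zeta}{v}+Q(\zeta) .
\end{aligned}
\end{equation}
From $\sabs{Q(\zeta)} \leq \snorm{\zeta}^2$ we obtain
\begin{equation}
\begin{aligned}
\Re F(z) &\geq 1-\snorm{z-a_1}^2, \\
-\Re F(z) &\geq 2\snorm{u}^2-1-\snorm{z-a_2}^2, \\
-\Re F(z) &\geq 2\snorm{v}^2-1-\snorm{z-a_3}^2 .
\end{aligned}
\end{equation}
As $\snorm{u},\snorm{v} \geq 1$, the polynomial $F$ is a $(1,-1,-1)$-model.
Theorem~\ref{thm:stable}, with $\lambda^\nu=(1,-1,-1)$, and Corollary~\ref{cor:real}
show that $K^\nu$ splits for large $\nu$, a contradiction.

Suppose $N=4$.  Label the points $a_j$ as in Lemma~\ref{lemma:label}, label the bodies
accordingly, and apply Lemma~\ref{lemma:family}.  All $r_j$ are at least $1$, so each
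$F_\theta$ is a $\lambda(\theta)$-model.  In case (a), the phases are $\pm1$, and we
reach a contradiction just as for $N=3$.  So assume that (b) holds.

{\it Claim:} For all large $\nu$, and for every $\theta \in [\alpha,\beta]$, some
polynomial is $\lambda(\theta)$-positive on $(X_1^\nu,\ldots,X_4^\nu)$.

{\it Proof:} Otherwise, along a subsequence, there are
$\theta_\nu \to \theta \in [\alpha,\beta]$ for which no polynomial is
$\lambda(\theta_\nu)$-positive.  As $0<\theta<\pi$, the equality
$\lambda_j(\theta)=-\lambda_k(\theta)$ holds only for the pairs $\{1,2\}$ and
$\{3,4\}$.  For these pairs it also holds at $\theta_\nu$.  So
Theorem~\ref{thm:stable} applies to $F_\theta$ with $\lambda^\nu=\lambda(\theta_\nu)$,
and it gives a contradiction.  The claim is proved.

Finally, apply Theorem~\ref{thm:stable} to $F_\alpha$ and to $F_\beta$, with constant
phases and a small $\delta$.  For large $\nu$, it gives polynomials for
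$\theta=\alpha$ and $\theta=\beta$ that are, in addition, nearly constant on $D$.
Thus $X_1^\nu,\ldots,X_4^\nu$ satisfy the sweep condition.  By
Theorem~\ref{thm:sweep}, $K^\nu$ splits, a contradiction.
\end{proof}

\begin{cor} \label{cor:round}
A union of at most four pairwise disjoint $R_0$-round bodies in $\C^n$ is
polynomially convex.
\end{cor}

\begin{proof}
One body is convex, hence polynomially convex.  Now use Theorem~\ref{thm:round},
Lemma~\ref{lemma:reduce}, and induction on the number of bodies.
\end{proof}

\end{document}
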